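\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\Nod}{\mathrm{Nod}}
\newcommand{\DPR}{\mathrm{DPR}}
\newcommand{\EPP}{\mathrm{EPP}}
\newcommand{\rad}{\operatorname{rad}}

\title{Decidability for the theory of modules over an integral domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

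\begin{abstract}
We determine which recursive integral domains have a decidable theory of modules, assuming only that residue fields of characteristic $2$ are perfect. Every localisation of such a domain is a valuation domain or a node, that is, a crossing of two valuation branches. Among the domains of this shape, decidability is equivalent to the recursive enumerability of four explicit sets defined by conditions on prime ideals. In particular, an integrally closed domain with decidable theory of modules is a Pr\"ufer domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
This article determines which integral domains have a decidable theory of modules. The domains need not be noetherian or integrally closed, and they may have finite residue fields and infinitely many singular points. Our one restriction is that residue fields of characteristic $2$ are perfect.

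Write $T_R$ for the first order theory of all modules over a ring $R$. Szmielew \cite{Szm} proved that $T_\Z$ is decidable, and Eklof and Fisher \cite{EF} extended this to suitable Dedekind domains. Valuation domains were treated by Puninski, Puninskaya and Toffalori \cite{PPT} and by Gregory \cite{Gre15}. Building on \cite{GLPT,GLT}, Gregory \cite{Gre21} then proved that a recursive Pr\"ufer domain $R$ has decidable theory of modules exactly when three sets $\DPR(R)$, $\EPP(R)$ and $X(R)$ are recursive.

All of these results assume from the outset that the ring is Pr\"ufer, and so they do not say where decidability ends. For noetherian rings a guide is provided by the tame--wild dichotomy of Klingler and Levy \cite{KL}. Puninski and Toffalori \cite{PT} used it to show that wild finite commutative rings have undecidable theories of modules. The tame side is harder. For the group ring $\Z C_p$, whose only singularity is a crossing of two branches, Toffalori \cite{Tof} obtained partial results. We find the dividing line for domains without any chain condition, and we solve the decision problem on its tame side.

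Call a local domain $(A,\m)$ a \textbf{node} if $\m$ is the Jacobson radical of a Pr\"ufer overring $\bar A$, and $\bar A/\m$ is a separable quadratic algebra over $A/\m$. Call a domain \textbf{tame} if each localisation at a maximal ideal is a valuation domain or a node. The noetherian nodes are local Dedekind-like rings in the sense of \cite{KL}, but in general the valuations involved are arbitrary.

\smallskip\noindent
\textbf{Main Theorem \ref{main}.}
{\it Let $R$ be a recursive integral domain whose residue fields of characteristic $2$ are perfect. Then $T_R$ is decidable if and only if $R$ is tame and the sets $\Ch(R)$, $\Res(R)$, $\Disc(R)$ and $\Nod(R)$ are recursively enumerable.}

\smallskip\noindent
The four sets are defined in \ref{sets}. Each records which finite lists of conditions $r\in\p$ and $r\notin\p$ can be met by primes in a given configuration. The configurations are, respectively, a chain of two primes, a maximal ideal with finite residue field, a branch with principal maximal ideal, and a node with two primes on its branches. If $R$ is Pr\"ufer then $\Nod(R)$ is empty, and we obtain a second form of Gregory's criterion, with an independent proof.

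In section \ref{Sapp} we draw three consequences. The first, which needs no hypothesis on residue fields, is that Gregory's theorem already covers every integrally closed domain.

\smallskip\noindent
\textbf{Corollary \ref{intclosed}.}
{\it An integrally closed domain with decidable theory of modules is a Pr\"ufer domain.}

\smallskip\noindent
The second extends the main result of \cite{Gre15} from valuation domains to local domains. The third answers \cite[Question 1]{Gre21} for domains.

The hypothesis in characteristic $2$ excludes the analogue of a node with an inseparable residue extension. The same case is excluded from the classification in \cite{KL}, and we do not settle it. Nor do we classify rings with zero-divisors.

Several ideas come from earlier work. Undecidability is obtained from the word problem, as in \cite{Bau,PT}, and the two obstructions that we use are non-noetherian forms of the artinian triad and the Drozd ring of \cite{KL}. The description of modules over a node by gluing is a version of Levy's separated representations \cite{Levy}. Section \ref{Sbunch} uses the functorial filtrations of Gelfand and Ponomarev \cite{GP,CB}. Proposition \ref{filt} has a precursor in Harland's theorem on non-periodic words \cite{Har}, see \cite{PP}. Section \ref{Smarked} adapts the model theory of modules over valuation and serial rings \cite{Zie,EH}.

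\section{Preliminaries}

\noindent
Unless we say otherwise, $R$ is an integral domain with field of fractions $Q$. We abbreviate ``recursively enumerable'' to r.e.

\subsection{Model theory of modules}

For background see \cite{Pre88,Pre09}. A pp-pair $F=\phi/\psi$ is regarded as a functor. The pp-pairs and the pp-definable maps between them form an abelian category. We say that $F$ is \textbf{filtered by} certain pairs if it has a finite filtration with factors isomorphic to them. A subquotient of $F$ is then filtered by subquotients of those pairs. We use the same language for groups with distinguished subgroups and maps, since these are modules over suitable rings. We need the following standard facts.

\begin{enumerate}[(F1)]
\item Every sentence is equivalent to a boolean combination of sentences $|F|\geq n$, where $F$ is a pp-pair in one variable (Baur--Monk).
\item Every module is elementarily equivalent to a direct sum of indecomposable pure-injective modules \cite{Zie}. Over a commutative ring, each of these is a module over the localisation at some maximal ideal.
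\item An indecomposable pure-injective module is the hull of each of its non-zero elements, and the hull of an element is determined by its pp-type. If the pp-definable subgroups of such a module form a distributive lattice then they form a chain \cite[3.3]{Pun}.
\item Let $(A,\m)\to\Lambda$ be a flat local homomorphism with $\m\Lambda$ maximal. Then $F(M\otimes\Lambda)=F(M)\otimes\Lambda$. Hence $M\otimes\Lambda\equiv M$ as $A$-modules if the two residue fields are equal or are infinite.
\end{enumerate}

Fix finitely many pp-pairs and an integer $\nu\geq2$. The \textbf{profile} of $M$ is the function $F\mapsto\min(|F(M)|,\nu)$ on these pairs. The profile of a direct sum is determined by those of the summands, and it equals the profile of some finite subsum.

A ring is \textbf{recursive} if it is finite, or is given with an enumeration in which its operations are recursive. In that case $T_R$ is r.e. So, by (F1), \emph{$T_R$ is decidable provided that the profiles of $R$-modules can be enumerated, uniformly in the pairs and $\nu$.}

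\subsection{Tame domains}\label{SStame}

Let $(A,\m)$ be a node. Then $\bar A=A+Az$ for every $z\in\bar A\setminus A$, and $\bar A$ is the normalisation of $A$. The localisations of $A$ at non-maximal primes are valuation domains. The node is \textbf{split} if $\bar A/\m$ is a product of two fields, and \textbf{inert} if it is a field. The localisations of $\bar A$ at its maximal ideals are the \textbf{branches} of $A$. A valuation domain is its own only branch.

Let $f\in R[t]$ be a monic quadratic polynomial with distinct roots $t_1,t_2\in Q$ and discriminant $\Delta$. Put $R_f=R[t]/(f)$. Let $\sigma$ be the involution $t\mapsto t_1+t_2-t$ of $R_f$, and let $\p_i$ be the kernel of the map $R_f\to Q$, $t\mapsto t_i$. Then $\p_1\cap\p_2=0$. A \textbf{crossing} of $R_f$ is a prime $\n\supseteq\p_1+\p_2$ with $\Delta\notin\n$. Given a crossing, we write
\[\Lambda=(R_f)_\n,\qquad V_i=\Lambda/\p_i\Lambda,\qquad k=\Lambda/\n\Lambda,\]
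and we write $\m_i$ for the maximal ideal of $V_i$.

\begin{lemma}\label{crossing}
Let $R$ be tame, $\n$ a crossing and $\m=\n\cap R$. Then $R_\m$ is a node, $V_1$ and $V_2$ are branches of it, and $\Lambda=V_1\times_kV_2$. The map $R_\m\to\Lambda$ is as in (F4). If the node is split then $k=R/\m$. It is inert if and only if $\sigma\n=\n$, and then $\Lambda=R_\m\otimes R_f$. Every node of $R$ lies under a crossing, for some $f$.
\end{lemma}
\begin{proof}
Put $A=R_\m$. If $t_1\in A$ then $\p_1+\p_2$ would contain $t_1-t_2$ after localisation, and this element is a unit. So $A$ is not integrally closed. It is therefore a node, and $\bar A=A[t_1]$. The embedding $A[t]/(f)\to\bar A\times\bar A$ sends $c(t-t_2)$ to $(c(t_1-t_2),0)$. Hence its image contains $\m\times0$, and likewise $0\times\m$. Modulo $\m\times\m$, the image is the graph of the non-trivial automorphism of $\bar A/\m$. Localising at $\n$ gives the assertions. Given a node, choose $t_1\in\bar A\setminus A$ and scale it by a unit of $A$ so that its quadratic polynomial lies in $R[t]$.
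\end{proof}

In the inert case, Galois descent identifies $R_\m$-modules $M$ with $\Lambda$-modules $M\otimes\Lambda$ carrying a semilinear involution $\sigma$.

\subsection{Marked modules and gluing}

Let $(V,\m)$ be a valuation domain with field of fractions $Q$. A \textbf{marked module} is a $V$-module $N$ with submodules $S\subseteq N'\subseteq N$ such that $\m N\subseteq N'$ and $\m S=0$. We put $T=N/N'$.

A \textbf{cut} is a $V$-submodule of $Q$. A \textbf{segment} is a marked module $N=J/I$, where $I\subsetneq J$ are cuts. Either $N'=N$, or $J$ is principal and $N'=\m J/I$. In the second case the \emph{top is marked}. Either $S=0$, or $I=d\m$ and $S=dV/I$. In the second case the \emph{socle is marked}.

Let $\Lambda=V_1\times_kV_2$. Let $N_1$ and $N_2$ be marked modules over $V_1$ and $V_2$, with their spaces $T$ identified and their spaces $S$ identified. Their \textbf{gluing} is the $\Lambda$-module
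\[(N_1\times_TN_2)\big/\{(s,-s):s\in S\}.\]

\begin{lemma}\label{gluing}
Every $\Lambda$-module $M$ is a gluing. A semilinear involution $\sigma$ of $M$ comes from one which interchanges $N_1$ and $N_2$.
\end{lemma}
\begin{proof}
The maximal ideal of $\Lambda$ is $\m_1\oplus\m_2$. Put $T=M/(\m_1M+\m_2M)$, $N_i'=\m_iM$ and $S=N_1'\cap N_2'$. Choose a map $P\to M$, with $P$ free, which lifts a basis of $T$. Let $N_i$ be the pushout of $\m_iP\to P\otimes V_i$ and $\m_iP\to\m_iM$. Then $N_i/N_i'=T$. The natural map $N_1\times_TN_2\to M$ induces the identity on $T$ and the sum map on $N_1'\oplus N_2'$. So it is onto and has the required kernel. If $\sigma$ is given, choose the generators of $P$ to map to fixed elements.
\end{proof}

\subsection{Guide to the proof}

Sections \ref{Swild} and \ref{Ssets} show that the conditions in the main theorem are necessary. For sufficiency, we show that every module has the same profile as a finite direct sum of \emph{elementary} modules. Each of these depends on one maximal ideal, at most two further primes, and finitely many ring elements. A finite list of conditions on these primes determines its profile, and the four sets say when the conditions can be met.

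A module over a node consists of two marked modules and the linear algebra which glues them. Section \ref{Sbunch} deals with the linear algebra, section \ref{Smarked} with marked modules, and section \ref{Snode} combines the two.

\section{Domains which are not tame}\label{Swild}

\noindent
Fix a finitely presented group $\mathbb G$ with generators $g_1,g_2$ and unsolvable word problem. For a field $k$, consider the set $k\mathbb G$ with the two permutations $g_1,g_2$.

If this structure is interpretable without parameters in some $R$-module, then $T_R$ is undecidable. Indeed, for a group word $w$, consider the sentence ``if the interpreting formulae define two permutations which satisfy the relations of $\mathbb G$, then $w$ acts trivially''. It lies in $T_R$ if and only if $w=1$ in $\mathbb G$.

\begin{lemma}\label{three}
Let $R$ be any commutative ring, $\m$ a maximal ideal and $A=R_\m$. If some finitely generated ideal of $A$ needs three generators then $T_R$ is undecidable.
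\end{lemma}
\begin{proof}
There is an ideal $I$ of $A$ minimally generated by $a_0,a_1,a_2\in R$. Put $k=R/\m$, and let $P$ be free over $A$ with $P/\m P=k\mathbb G$. Bars denote classes modulo $\m$. Let $M$ be the quotient of $P$ by the submodule of all elements $a_0z_0+a_1z_1+a_2z_2$ with $\bar z_1=g_1\bar z_0$ and $\bar z_2=g_2\bar z_0$. Since $IP/\m IP=(k\mathbb G)^3$, these two conditions are equivalent to $\sum a_iz_i=0$ in $M$. In particular $\m M=\ker a_0$. So $M/\m M=k\mathbb G$ and the maps $g_1,g_2$ are definable.
\end{proof}

\begin{lemma}\label{operator}
Over any field $k$ there is a vector space $Y$, with an endomorphism $\alpha$ and a subspace $W\subseteq\ker\alpha^2$ satisfying $W\cap\ker\alpha=0$, such that $(Y,\alpha,W)$ interprets $(k\mathbb G,g_1,g_2)$.
\end{lemma}
\begin{proof}
Let $X=X_1\oplus\dots\oplus X_5$, where each $X_i$ is $k\mathbb G$, and put
\[\gamma(u_1,\dots,u_5)=(0,\,0,\,0,\,u_1+u_2+u_3,\,u_1+g_1u_2+g_2u_3).\]
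Let $(F_j)$ be the flag obtained by adding the summands in the order $1,2,3,4,5$, and let $(F_j')$ be the flag for the order $3,2,1,5,4$. The two flags define $X_1,X_2,X_3$ inside $F_3=F_3'$, and they define $X_4,X_5$ inside $X/F_3$. So the flags and the induced map $\bar\gamma\colon F_3\to X/F_3$ define the six components of $\gamma$, and hence $g_1$ and $g_2$.

Put $Z=X\oplus X$ and $\beta(v,v')=(\gamma v,v)$. For $1\leq j\leq 5$ put $Z_j=F_j\oplus0$ and $Z_{5+j}=X\oplus F_j'$. Let $\beta_j\colon Z_j\to Z/Z_j$ be induced by $\beta$. The map $\beta_5$ identifies $Z_5$ with $Z/Z_5$, so both flags are definable on $X=Z_5$. Applying $\beta_3$ and then $\beta_8$ gives $\bar\gamma$. It therefore suffices to interpret $Z$, the $Z_j$ and the $\beta_j$.

Write $Z=\bigoplus_{j=1}^{10}U_j$, with $Z_j=U_1\oplus\dots\oplus U_j$, and put $n_j=22-2j$. Let $Y=\bigoplus_j k[\alpha]/(\alpha^{n_j})\otimes U_j$. Define $\tau\colon Z\to Y$ by $\tau v=\alpha^{n_j-2}\otimes v$ for $v\in U_j$. Identify $Z$ with $\ker\alpha$ by means of $\alpha\tau$, and put $W=\{\tau v+\beta v:v\in Z\}$. The subspace $L_j=\ker\alpha^2\cap\alpha^{n_j-2}Y$ equals $\tau Z_j\oplus Z_j$, so $Z_j=\alpha L_j$. For $v\in Z_j$ and $v'\in Z$, we have $\beta v\equiv v'$ modulo $Z_j$ if and only if some $w\in W$ satisfies $\alpha w=v$ and $w-v'\in L_j$.
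\end{proof}

\begin{lemma}\label{cusp}
Let $A=R_\m$, and now write $\m$ for its maximal ideal. If there is $z\in Q\setminus A$ with $z^2\in\m+\m z$ then $T_R$ is undecidable.
\end{lemma}
\begin{proof}
Write $z=a/b$ with $a,b\in R$. Put $E=A+Az$ and $I=bE=(a,b)$. By Nakayama's lemma $1$ and $z$ are independent modulo $\m E$. So $I/\m I$ has basis $a,b$, the space $I^2/\m I^2$ has basis $ab,b^2$, and $a^2\in\m I^2$.

Take $(Y,\alpha,W)$ as in \ref{operator}, over $A/\m$. Let $w$ run through a basis of $W$. The vectors $w$ and $\alpha w$ are jointly independent. So there is a free $A$-module $P$ with $P/\m P=Y$ whose basis includes lifts $e_w$ and $e_w'$ of these vectors. Put
\[L_0=\{abv+b^2v':\bar v'=\alpha\bar v\},\qquad n_w=ae_w+be_w',\qquad L=L_0+\textstyle\sum_wAn_w .\]
We have $In_w\subseteq L_0$, because $\alpha^2w=0$. If $\sum r_wn_w\in I^2P$, then the coefficient of $e_w'$ gives $r_wb\in b^2E$, so $r_w\in I$. Therefore $L\cap I^2P=L_0$.

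Let $M=P/L$. In $M$, the equation $abv+b^2v'=0$ holds if and only if $\bar v'=\alpha\bar v$. Thus $\m M=\ker b^2$, and $Y=M/\m M$ and $\alpha$ are definable. Finally, $\bar v\in W$ if and only if $av+bv'\in a\m M+b\m M$ for some $v'$.
\end{proof}

\begin{theorem}\label{wild}
Let $R$ be a domain whose residue fields of characteristic $2$ are perfect. If $T_R$ is decidable then $R$ is tame.
\end{theorem}
\begin{proof}
Suppose that the localisation $(A,\m,k)$ at a maximal ideal is not a valuation domain, and choose $a,b$ generating a non-principal ideal. By \ref{three}, the ideal $(a^2,ab,b^2)$ is $2$-generated. So $(a,b)$ is a zero of a quadratic form which is non-zero modulo $\m$. A non-zero binary quadratic form cannot vanish on the whole projective line over $k$. After an invertible change of $a,b$, we may thus assume that the coefficient of $a^2$ is a unit. Then $z=a/b\notin A$ is a root of a monic quadratic polynomial over $A$. Put $E=A+Az$.

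By \ref{cusp}, applied to the elements $z-\lambda$ with $\lambda\in A$, this polynomial has no repeated root in $k$. By the hypothesis on $k$, it is separable modulo $\m$. For $r\in\m$ we have $(rz)^2\in\m+\m rz$, so $rz\in A$ by \ref{cusp}. Hence $\m E=\m$. It follows that $E/\m$ is a separable quadratic $k$-algebra and that $\m$ is the Jacobson radical of $E$.

A non-zero finitely generated ideal $J$ of $E$ is isomorphic to a finitely generated ideal of $A$, so $\dim_kJ/\m J\leq2$. This forces $J$ to be principal at each maximal ideal of $E$. Hence $E$ is Pr\"ufer and $A$ is a node.
\end{proof}

\section{Recursively enumerable sets}\label{Ssets}

\noindent
The letters $\Phi$ and $\Psi$ denote finite sets of conditions of the form $r\in\p$ or $r\notin\p$ on a prime $\p$. Let $I_\Phi$ be the ideal generated by the elements which $\Phi$ requires to lie in the prime. Let $s_\Phi$ be the product of those required to lie outside it. The elements $r$ come from $R$, except in (4) below, where they come from $R_f$.

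\begin{definition}\label{sets}
Let $R$ be a tame domain.
\begin{enumerate}[(1)]
\item $\Ch(R)$ is the set of $(\Phi,\Psi)$ for which there are primes $\p\supseteq\q$ satisfying $\Phi$ and $\Psi$ respectively.
\item $\Res(R)$ is the set of $(n,\Phi)$ for which some maximal ideal $\m$ with $|R/\m|=n$ satisfies $\Phi$.
\item $\Disc(R)$ is the set of $(n,e,\Phi,\Psi)$, with $e\in R$, for which there is a valuation ring $R\subseteq V\subseteq Q$ with the following properties. Its maximal ideal is $eV$ and satisfies $\Phi$, the map $R\to V/eV$ is onto, $|V/eV|=n$, and some other prime of $V$ satisfies $\Psi$.
\item $\Nod(R)$ is the set of pairs, consisting of a polynomial $f$ as in \ref{SStame} and a finite list of requests, such that all the requests are met at a single crossing $\n$ of $R_f$. The possible requests are:
\begin{enumerate}[(a)]
\item $\n$ satisfies $\Phi$;
\item $|k|=n$;
\item a given $e\in R_f$ is non-zero in $V_i$ and generates $\m_i$;
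\item some prime of $V_i$ satisfies $\Psi$;
\item $\sigma\n=\n$.
\end{enumerate}
A list may contain at most two requests (d). A list containing (e) must contain (b), and may contain at most one request (d).
\end{enumerate}
\end{definition}

\begin{lemma}\label{detect}
Let $G$ be a non-zero module over a valuation domain $(V,\m)$.
\begin{enumerate}[(i)]
\item If $I_\Psi G=0$ and $s_\Psi$ acts injectively or surjectively on $G$, then some prime of $V$ satisfies $\Psi$.
\item If $\ker e\subseteq eG$, and $G/eG$ is non-zero and killed by $\m$, then $\m=eV\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), no power of $s_\Psi$ lies in $I_\Psi V$. In (ii), clearly $0\neq e\in\m$. If $e\in\m^2$ then $eG\subseteq e^2G$, so $G=eG+\ker e=eG$. Hence no element of $\m$ properly divides $e$.
\end{proof}

\begin{proposition}\label{necessary}
If $R$ is a recursive tame domain and $T_R$ is decidable then the four sets in \ref{sets} are r.e.
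\end{proposition}
\begin{proof}
In each case we show that membership is equivalent to the satisfiability of some sentence in an r.e.\ family.

\smallskip\noindent
(1) Ask for a module $G$ with $I_\Psi G=0$ and $G\neq I_\Phi G$, on which $s_\Phi$ acts bijectively and $s_\Psi$ injectively. Given $\p\supseteq\q$, take $G=R_\p/\q R_\p$. Given $G$, choose $\p$ in the support of $G/I_\Phi G$ with $s_\Phi\notin\p$. Then choose $\q$ minimal over the annihilator of a non-zero element of $G_\p$.

\smallskip\noindent
(2) Ask, for some $z_1,\dots,z_n\in R$, for a module $H$ of size $n\geq 2$ which is killed by $I_\Phi$, and on which $s_\Phi$ and the $z_i-z_j$ ($i\neq j$) act bijectively. Each composition factor of $H$ has at least $n$ elements. So these modules are exactly the modules $R/\m$ sought.

\smallskip\noindent
(3) Ask for a module $G$ with $I_\Psi G=0$, on which $es_\Psi$ acts injectively, and such that $G/eG$ is as in (2). Given $V$ and the prime $\q$, take $G=V/\q$.

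Conversely, let $G/eG\cong R/\m$. Localise at $\m$, and put $A=R_\m$. Then $\m G\subseteq eG$. So, if $A$ is a node, the rule $e(z\cdot v)=(ze)v$ makes $G$ an $\bar A$-module. In either case there is a branch $V$ of $A$ at which $G/eG$ is supported, and its residue field is $R/\m$. Apply \ref{detect} to the localisation of $G$ at $V$, adding the condition $e\notin\q$ to $\Psi$.

\smallskip\noindent
(4) Choose $0\neq b\in R$ with $bt_1,bt_2\in R$, and put $x_1=b(t-t_2)$ and $x_2=b(t-t_1)$. Then $x_i\p_i=0$. For an $R$-module $M$, the $R_f$-module $M'=M\otimes R_f$ and its involution $\sigma$ are interpretable in $M$.

A \emph{test} consists of a pp-pair $H$ over $R_f$, finitely many pairs $G_j$, and pp-formulae intended to define isomorphisms from $H$ to given subquotients of the $G_j$. Each $G_j$ is a subquotient of $x_1M'$ or of $x_2M'$, and both cases occur. Each request (c) or (d) concerning $V_i$ is assigned one of the $G_j$ inside $x_iM'$. The sentence attached to the test says that $H(M')\neq0$, that $\Delta$ acts bijectively on it, that the formulae do define isomorphisms, and that the following hold.
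\begin{itemize}
\item For (a): $I_\Phi$ kills $H$, and $s_\Phi$ acts bijectively on $H$.
\item For (b): $H$ is simple of size $n$, expressed as in (2).
\item For (c): $\ker e\subseteq eG_j$ in $G_j$, and the given subquotient is $G_j/eG_j$.
\item For (d): $G_j$ satisfies the hypothesis of \ref{detect}(i).
\item For (e): $\sigma$ induces an automorphism of $H$.
\end{itemize}

Suppose that such a sentence holds in $M$. Then $H$ is killed by $\p_1+\p_2$. Choose a prime $\n$ in its support which avoids $\Delta$ and the $s_\Phi$. This is a crossing, and $H_\n$ is killed by $\n$. Each $(G_j)_\n$ is a non-zero module over the relevant $V_i$. By \ref{detect}, all the requests are met at $\n$.

Conversely, suppose that the requests are met at $\n$. A request (d) which is met by the zero ideal can be checked directly and deleted. So we can choose $0\neq w\in R\cap\n$ which lies in each requested prime, and in $e^2V_i$ for each request (c).

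Suppose first that (e) is absent. We glue a row of segments $U_1,\dots,U_r$, $r\geq 2$, which are alternately over $V_1$ and $V_2$. Neighbours share, alternately, a marked top and a marked socle. The two end segments carry one mark each, and are used for the requests (d). Either branch can be placed at either end. Each request (c) is given an inner segment. If $U_j$ is over $V=V_i$, choose it so that
\[x_iU_j=V/w^{3j}I\quad\text{if its top is marked,}\qquad x_iU_j=w^{-3j}V_\p/\m_i\quad\text{otherwise.}\]
Here $I=\p$ is the requested prime if $U_j$ serves a request (d), $I=e^2V$ if it serves a request (c), and $I=\p=\m_i$ if it serves none.

Let $M$ be the gluing, regarded as an $R$-module. Then $M'$ is the direct sum of $M$ and its twist by $\sigma$. So $x_iM'$ is a direct sum containing exactly one segment for each exponent $3j$. Put
\[G_j=(w^{3j}x_iM'\cap\ker w)\big/(w^{3j+1}x_iM'\cap\ker w).\]
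The shorter segments are killed by $w^{3j}$, and in the longer ones $\ker w$ is divisible by $w^{3j+1}$. Hence $G_j$ is $V/I$ or $V_\p/\m_i$, as the request needs.

The marked tops and socles of the $G_j$ are copies of $k$. They are pp-definable: a top is the quotient by the image of $w^{3j}x_i\ker x_{3-i}$, and a socle is cut out by $x_1M'\cap x_2M'$. A shared socle is identified by the identity map. A shared top is identified by the relation $\{(w^{3j}x_iv,\,w^{3j+3}x_{3-i}v)\}$. In an inner $G_j$, multiplication by $1$ or $e$ identifies the top with the socle. So we obtain a test which $M$ passes, with $H$ any one of these copies of $k$.

If (e) is present, use the row $\sigma U_r,\dots,\sigma U_1,U_1,\dots,U_r$, in which $\sigma U_1$ and $U_1$ share their top. Its gluing has a semilinear involution, so it is $M'$ for some $R$-module $M$. Again each exponent occurs once in each $x_iM'$. Argue as before, taking for $H$ the central top.
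\end{proof}

\section{Spaces with relations}\label{Sbunch}

\noindent
In this section $k$ is any field, and dimensions take values in $\N_0\cup\{\infty\}$.

\subsection{Bunches and words}

Fix two finite sets of \textbf{letters}, those from $T$ to $S$ and those from $S$ to $T$. Each set has two total orders, $<_r$ and $<_l$. A \textbf{bunch} $X$ consists of vector spaces $T$ and $S$ and, for each letter $a$, a linear relation $\rho_a$ from its source to its target. We require that $(v,v')\in\rho_a$ implies
\[(v,0)\in\rho_b\ \text{ for }a<_rb,\qquad\text{and}\qquad(0,v')\in\rho_b\ \text{ for }a<_lb .\]

Put $a^-=\{v:(v,0)\in\rho_a\}$, and let $a^+$ be the domain of $\rho_a$. The intervals $[a^-,a^+]$ lie one above another in $T$ or $S$. We name each of the gaps before, between and after them by a \textbf{right stop} $s$, and write the gap as $[s^-,s^+]$. Letters and right stops are the \emph{right symbols}, and they are totally ordered on each space. The second coordinate gives, in the same way, intervals $[{}^-a,{}^+a]$, \textbf{left stops} and left symbols.

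A \textbf{word} is a sequence of letters in which sources and targets match. It may begin with a left stop and may end with a right stop. For a finite word $c$ with letters $a_1,\dots,a_n$, a \textbf{$c$-path} is a tuple $(v_0,\dots,v_n)$ with $(v_{i-1},v_i)\in\rho_{a_i}$. We also require $v_0\in{}^+s$ if $c$ begins with a stop $s$, and $v_n\in s^+$ if $c$ ends with a stop $s$. The path is \emph{trivial on the right} if $v_n\in s^-$, or if $v_n=0$ when there is no right stop. Triviality on the left is defined likewise. Let $G_c$ be the space of $c$-paths modulo the sum of these two subspaces.

A \emph{right word} $C$ is a finite word with no left stop. Let $C^+$ consist of the first terms of $C$-paths, and $C^-$ of the first terms of those trivial on the right. Define \emph{left words} $D$ and ${}^\pm D$ symmetrically. Projecting a path to one of its terms gives
\begin{equation}\label{cell}
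G_{DC}\cong({}^+D\cap C^+)\big/({}^-D\cap C^++{}^+D\cap C^-).
\end{equation}
The subspaces $C^\pm$ form a chain, as do the ${}^\pm D$. If $c$ has no right stop then $G_c$ is filtered by the $G_{cs}$, for $s$ a right symbol, and similarly on the left. The lattice generated by two chains in a modular lattice is distributive. It follows that \emph{every pair in the lattice generated by the $C^\pm$ and ${}^\pm D$ is filtered by pairs $G_c$.}

Let $w$ be a word which at each end either has a stop or is infinite. Its \emph{positions} are the places between its symbols. The bunch $X(w)$ consists of the finitely supported families of scalars $(v_i)$, indexed by the positions at $T$, respectively at $S$. We put $(v,v')\in\rho_a$ when the following three conditions hold.
\begin{itemize}
\item $v_{i-1}=v'_i$ whenever $a$ is the symbol between $i-1$ and $i$.
\item $v_i=0$ whenever the symbol to the right of $i$ is above $a$ in the right order.
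\item $v_i'=0$ whenever the symbol to the left of $i$ is above $a$ in the left order.
\end{itemize}
We may \emph{complete} $X(w)$ along an infinite end by allowing infinite support there. For a cyclic word $u$ of length $p$ and a $k[z,z^{-1}]$-module $U$, the same rules define a bunch $X(u,U)$ on the families $(v_i)_{i\in\Z}$ in $U$ with $v_{i+p}=zv_i$. All of these are called \textbf{word bunches}. In them each $C^\pm$ and ${}^\pm D$ is given by the vanishing of coordinates. So $\dim G_c$ is the number of occurrences of $c$ in $w$, or is $\dim U$ times the number of occurrences in one period of $u^\infty$.

\begin{theorem}[\cite{GP,BR,CB}]\label{classif}
Every finite-dimensional bunch is a direct sum of \emph{strings} $X(w)$, with $w$ finite, and \emph{bands} $X(u,U)$, with $u$ primitive.
\end{theorem}

\noindent
This is the classification of modules over a string algebra. Take the quiver formed by the inclusions in the four filtrations and the maps from $a^+$ and ${}^+a$ onto $G_a$, with the evident zero relations.

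A map from the string $X(w)$ to a bunch $X$ is the same as a $w$-path in $X$. If $U=k^d$ and $z$ acts by the matrix $Z$, then a map from $X(u,U)$ to $X$ is a $u$-path in $X^d$ with $v_p=v_0Z$.

Suppose that $k$ is finite with an involution $\sigma$, and that $\sigma$ also interchanges the two sets of letters and the two orders. A \textbf{$\sigma$-bunch} is a bunch with semilinear involutions of $T$ and $S$ such that $(v,v')\in\rho_a$ implies $(\sigma v',\sigma v)\in\rho_{\sigma a}$. On words, $\sigma$ acts by changing each symbol and reversing the direction.

\subsection{The periodic part}

A \textbf{level} is a triple of positive integers $(\kappa,m,h)$ with $m>2\kappa$. At a given level, a \emph{window} is a word of $m$ letters without stops, and it is \textbf{periodic} if it has a period at most $\kappa$. By the theorem of Fine and Wilf, a periodic window $W$ has exactly one periodic successor $W'$, meaning that $Wa=a'W'$ for some letters $a,a'$. It also has exactly one periodic predecessor. So the periodic windows fall into cycles, one for each primitive cyclic word of length at most $\kappa$.

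Given a bunch $X$, let $K(X)$ consist of the following data, for all periodic $W$.
\begin{itemize}
\item The space $G_W=W^+/W^-$.
\item The relation $\theta_W\subseteq G_W\times G_{W'}$, formed by the classes of $(v_0,v_1)$ for all $Wa$-paths $v$.
\item The images in $G_W$ of $(WC)^\pm$ and of ${}^\pm D\cap W^+$, for all right words $C$ and left words $D$ with at most $h$ symbols.
\end{itemize}
Each pp-pair of $K(X)$ is a pp-pair of $X$. We call these \textbf{periodic pairs}. By \eqref{cell}, they include the $G_{DWC}$ with $D,W,C$ as above.

\begin{lemma}\label{lift}
Let $W_0,\dots,W_j$ be successive periodic windows, and let $g_i\in G_{W_i}$ satisfy $(g_i,g_{i+1})\in\theta_{W_i}$. Every representative $v_0$ of $g_0$ extends to a path $(v_0,\dots,v_j)$ in which $v_i$ represents $g_i$.
\end{lemma}
\begin{proof}
It suffices to take $j=1$. Let $(v_0',v_1')$ witness $(g_0,g_1)\in\theta_{W_0}$. There is a $W_0$-path from $v_0-v_0'$ to $0$. Its second term $y$ lies in $W_1^-$. Put $v_1=v_1'+y$.
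\end{proof}

We \emph{pad} words by repeating their stops. A \textbf{tile} is a word $DEC$ of the following kind. The part $E$ is a finite or one-sided infinite sequence of at least $m$ letters, with period at most $\kappa$. The padded words $D$ and $C$ have $h$ symbols each, and they break the period at once. At an infinite end, $D$ or $C$ is omitted. For a word bunch $X(w)$, the structure $K(X(w))$ is the direct sum of one piece for each maximal periodic stretch of $w$. If the stretch is not the whole of a two-sided infinite word, this piece depends only on the tile around it, and on whether its infinite end is completed.

\begin{lemma}\label{tameher}
For every bunch $X$, the structure $K(X)$ is elementarily equivalent to a direct sum of structures of the following kinds.
\begin{enumerate}[(1)]
\item The piece belonging to a tile. An infinite tile is completed or not, according to a rule which depends only on the tile.
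\item $K(X(u,U))$, where $u$ is primitive of length at most $\kappa$, and $U$ is one of $k[z]/(g^j)$, $k[z]_{(g)}$, $k[z,g^{-1}]/k[z]$ or $k(z)$, with $g$ irreducible and $g(0)\neq0$.
\end{enumerate}
If $X$ is a $\sigma$-bunch, the summands can be grouped into pairs interchanged by $\sigma$ and single summands fixed by $\sigma$.
\end{lemma}
\begin{proof}
Let $Wa=a'W'$. By \ref{lift}, the subspaces given by right words beginning with $a$ are obtained from those of $G_{W'}$ by means of $\theta_W$. The same holds on the left. We may therefore keep only the words which break the period at once.

In $G_W$, each remaining right subspace either contains the domain of $\theta_W$ or lies in $\{g:(g,0)\in\theta_W\}$. Similarly on the left. So these subspaces amount to factorisations of the two projections $\theta_W\to G_W$ and $\theta_W\to G_{W'}$ into surjections followed by injections. Thus $K(X)$ is a representation of a disjoint union of quivers of type $\widetilde A_n$, with sources $\theta_W$ and sinks $G_W$. It is subject only to the conditions that the indicated maps are surjective or injective, and that $\theta_W$ embeds in $G_W\times G_{W'}$.

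The indecomposable pure-injective representations of such a quiver are known \cite{Pre98,Rin98,Rin95}. They are the finite strings, one direct sum or direct product module for each one-sided infinite string, and the representations with all maps bijective which come from indecomposable pure-injective $k[z,z^{-1}]$-modules. The strings satisfying our conditions are those of the tiles. An adic $k[z]$-module is elementarily equivalent to the corresponding localisation. Now apply (F2).

For a $\sigma$-bunch, let $k_0$ be the fixed field. Then $K(X)=K_0\otimes_{k_0}k$, where $K_0$ is a module over the fixed subalgebra of the path algebra. Apply (F2) to $K_0$. If $N_0$ is indecomposable pure-injective then $N_0\otimes k$ restricts to $N_0^2$. So either $N_0\otimes k$ is indecomposable, or it has a summand $N$ restricting to $N_0$. In the second case $N_0\otimes k\cong N\otimes_{k_0}k\cong N\oplus\sigma N$.
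\end{proof}

A summand of type (2) which is fixed by $\sigma$ has $\sigma u=u$, and its ideal $(g)$ is stable under the semilinear map $z\mapsto z^{-1}$. So $U$ has a semilinear involution inverting $z$. Since $\sigma$ fixes no letter, it reflects $u$ about a position $0$. The rule $(\sigma v)_i=\sigma(v_{-i})$ then makes $X(u,U)$ a $\sigma$-bunch.

\begin{proposition}\label{filt}
Let $F$ be a pp-pair of bunches. For all large $\kappa$, all $m>2\kappa$ and all large $h$, the pair $F$ is filtered by pairs $G_c$ and periodic pairs.
\end{proposition}
\begin{proof}
We may assume that $F=\phi/\psi$ is in one variable, with $\psi\leq\phi$. Let $\kappa$ bound the total number of variables in $\phi$ and in $\psi$. Let $W$ run through the windows and the right words with fewer than $m$ letters which end in a stop. The intervals $[W^-,W^+]$ filter $T$ and $S$. So $F$ is filtered by the pairs $\phi_W/\psi_W$, where $\phi_W$ is the image of $\phi\cap W^+$ in $G_W$.

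The axioms for bunches are universal Horn sentences. Hence the formula ``$\phi(v_0)$ and $v$ is a $W$-path'' has a free realisation $P$ spanned by its variables, and $\dim P\leq\kappa+m$. Decompose $P$ by \ref{classif}. Then $\phi_W$ is the sum of the subfunctors of $G_W$ generated by the components of $v_0$. Only the summands in which $W$ occurs contribute.

A string $X(DWC)$ in which $W$ occurs just once contributes either $0$ or the image of ${}^+D\cap(WC)^+$. If all contributions to $\phi_W$ and $\psi_W$ are of this kind, then $\phi_W/\psi_W$ is filtered by pairs $G_c$. This is the case when $W$ ends in a stop.

Now let $W=a_1\dots a_m$ be a window. Let $s$ be the left stop just below $a_1$, and let $s'$ be the highest right stop. There is a map from $P$ to the string $X(sa_2\dots a_ms')$ which kills the variables of $\phi$ and sends $v_1,\dots,v_m$ to the standard basis. So $v_1$ has non-zero class in $G_{a_2\dots a_ms'}(P)$. Hence $P$ has a string summand of dimension at least $m$, and \emph{every band summand has dimension at most $\kappa$}. Moreover, since $\dim P\leq\kappa+m$, \emph{two occurrences of $W$ in a string summand are at distance at most $\kappa$}. If $W$ is not periodic, it therefore occurs in no band summand and at most once in each string summand. We are then in the case above.

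Suppose that $W$ is periodic. We show that each contribution is pp-definable in $K(X)$, once $h$ is large. In a string summand, all occurrences of $W$ lie in one periodic stretch. Write the word as $DEC$, where $E$ runs from the first occurrence to the last, and let $W_0,\dots,W_j$ be the windows of $E$. By \ref{lift}, the classes $(g_0,\dots,g_j)$ which come from $DEC$-paths are exactly the $\theta$-chains with $g_0$ in the image of ${}^+D\cap W^+$ and $g_j$ in the image of $(WC)^+$. The contribution is the set of values of a fixed linear combination of the $g_i$, so it is definable.

For a band summand $X(u,k^d)$, the word $u$ is the one belonging to the cycle of $W$. It suffices to show that each $\theta$-chain $(g_0,\dots,g_p)$ of $d$-tuples with $g_p=g_0Z$ lifts to a $u$-path with $v_p=v_0Z$. Lift it to a path $v$ by \ref{lift}. The error $y_0=v_p-v_0Z$ lies in $(W^-)^d$. So it begins a $u^\infty$-path $(y_i)_{i\geq0}$ with $y_i=0$ for $i\geq m$. The path $v_i+\sum_{j\geq0}y_{i+jp}Z^{-j-1}$ is the required lift.
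\end{proof}

\subsection{Realising dimensions}

\begin{proposition}\label{realise}
Let $F_1,\dots,F_r$ be pp-pairs of bunches. Call $(\dim F_i(X))_i$ the vector of $X$.
\begin{enumerate}[(i)]
\item Let $X$ be a bunch. If $k$ is infinite, assume that all its pp-pairs have dimension $0$ or $\infty$. Then some countable direct sum of word bunches $X_j$ has the same vector as $X$.
\item There is a procedure, using only field operations and tests for zero in $k$, whose output includes the vectors of all the $X_j$ in (i). Each vector which it outputs is the vector of a bunch, over every field in which the finitely many tests used have the same outcomes.
\end{enumerate}
If $X$ is a $\sigma$-bunch then the sum in (i) can be made a $\sigma$-bunch, with $\sigma$ permuting the $X_j$. Statement (ii) also holds for $\sigma$-bunches and the $X_j$ fixed by $\sigma$.
\end{proposition}
\begin{proof}
Choose a level at which each $F_i$ is filtered as in \ref{filt}. Enlarge $h$ so that the words $c$ which occur have at most $L+1$ symbols, where $L=m+2h-2$.

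A \emph{state} is a padded word of length $L$. It is \emph{interior} if its central $m$ symbols form a periodic window, and \emph{terminal} if it is a repeated stop. An \emph{edge} is a padded word of length $L+1$ other than a repeated stop. It leads from its first $L$ symbols to its last $L$ symbols. It is \emph{ordinary} if neither of these states is interior. Padding is ignored when forming $G_e$.

Each $G_c$ which occurs is filtered by the $G_e$ for edges $e$. So the vector of $X$ is determined by the function $d(e)=\dim G_e(X)$ and the dimensions of finitely many pairs on $K=K(X)$. These data satisfy two conditions.
\begin{enumerate}[(a)]
\item At each non-terminal state $p$, the sum of $d(e)$ over the incoming edges equals the sum over the outgoing edges. Indeed, both are $\dim G_p(X)$.
\item If $e$ is not ordinary, then $d(e)$ is the dimension of the periodic pair $G_e$ on $K$.
\end{enumerate}

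\smallskip\noindent
\textbf{Claim:} Let $K$ be a countable direct sum of structures as in \ref{tameher}, and let $d$ satisfy (a) and (b). Then there is a countable direct sum $X'$ of word bunches with $K(X')\cong K$ and $\dim G_e(X')=d(e)$ for all edges $e$.

\smallskip\noindent
As \emph{pieces}, take $d(e)$ copies of each ordinary edge $e$, and one tile for each summand of $K$ of type (1). All states in a tile are interior, except for the first and the last at its finite ends. If an edge $e$ leads from a non-interior state to an interior one then, by (b), exactly $d(e)$ tiles begin with $e$. The corresponding statement holds for edges leaving the interior. So, by (a), at each non-interior and non-terminal state there are as many pieces arriving as departing. Choose a bijection between them.

Following these bijections joins the pieces into words $w$, which may be finite, infinite or cyclic. For a cyclic word take $X(w,k)$, with $z=1$. Otherwise take $X(w)$, completing an infinite end just when it comes from a completed tile. Add $X(u,U)$ for each summand of type (2). Let $X'$ be the direct sum.

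The maximal periodic stretches of the words $w$ correspond to their maximal runs of interior states, and hence to the tiles. So $K(X')\cong K$. An ordinary edge $e$ occurs $d(e)$ times by construction, and the other edges are accounted for by (b). This proves the claim.

Suppose that $d$ and $K$ are invariant under $\sigma$. Then $\sigma$ lifts to an involution of the set of pieces. If $\sigma p\neq p$, use the bijection at $p$ to define the one at $\sigma p$. If $\sigma p=p$, match each arriving piece with its image under $\sigma$. Then $\sigma$ acts on the positions of the resulting words. Together with the remark after \ref{tameher}, this makes $X'$ a $\sigma$-bunch.

\smallskip
For (i), replace $K(X)$ by an elementarily equivalent sum as in \ref{tameher}. If $k$ is infinite, repeat each summand infinitely often. A countable subsum preserves the finitely many dimensions that matter. Now apply the claim.

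For (ii), search through the levels, the filtrations as in \ref{filt}, the functions $d$, and the finite lists of summands for $K$ with multiplicities in $\N\cup\{\infty\}$. Output the resulting vector whenever (a) and (b) hold. A proposed filtration is verified by linear algebra in free realisations. Dimensions on finite tiles are also found by linear algebra. On each of the other summands, every vertex of one component of the quiver carries the same $k[z]$-module, one arrow acts as $z$, and the rest act as the identity. So the dimensions are read off from Smith normal forms over $k[z]$ and greatest common divisors with $g$.

We do not test whether $g$ is irreducible. For arbitrary $g$ with $g(0)\neq0$, let $k[z]_{(g)}$ mean the localisation at the polynomials prime to $g$. The claim and the computation remain valid. Hence every output is realised, over any field giving the same outcomes.

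Finally, $K(X_j)$ is a direct sum of structures as in \ref{tameher}. Finitely many of these, with suitable multiplicities, give the same dimensions for the finitely many pairs concerned. So the vector of $X_j$ is output. For $\sigma$-bunches, search only through invariant data.
\end{proof}

\section{Marked modules}\label{Smarked}

\noindent
Let $(V,\m,k)$ be a valuation domain. For a marked module $N$ and $0\neq d\in\m$, put
\[\rho_d=\{(\bar v,dv):v\in N,\ dv\in S\}\subseteq T\times S .\]
Suppose that $d$ properly divides $d'$. Then $(\tau,s)\in\rho_d$ implies $(\tau,0)\in\rho_{d'}$, and $(\tau,s)\in\rho_{d'}$ implies $(0,s)\in\rho_d$.

\begin{lemma}\label{diagonal}
On marked modules, each pp-formula defining a subgroup of $N^n$ is equivalent to a finite sum of formulae defining subgroups $\{(r_1v,\dots,r_nv):v\in C\}$. Here $r_i\in V$, and $C$ is the intersection of $N$ or $N'$ with $\ker d$ or $d^{-1}S$, for some $d\in V$. Consequently:
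\begin{enumerate}[(i)]
\item the pp-formulae in one variable are generated by the two chains $\{rN,\,rN'\}$ and $\{\ker d,\,d^{-1}S\}$;
\item each pp-definable subgroup of $T^n\times S^l$ is pp-definable from the vector spaces $T,S$ and finitely many relations $\rho_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
The formula is the projection of a system whose variables range over $N$ or $N'$, and whose rows say that a linear form is zero or lies in $S$. Choose a coefficient of least value. Take it in a row of the first kind if possible, and, within that row, at a variable ranging over $N$ if possible. Clear its row by a change of variable, and then clear its column. The choice ensures that every multiplier which could alter the range of the variable, or the meaning of a row, lies in $\m$, and then it does neither. By induction the system becomes diagonal. This gives the first statement, and (i) follows.

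For (ii), lift the subgroup to $N^n\times S^l$ and consider one summand. Each of its last $l$ coefficients maps $C$ into $S$. Testing this on $N=N'=V/dV$ with $S=0$ shows that these coefficients are multiples of $d$. So the image of the summand is a $k$-linear image of $\{(\bar v,dv):v\in C\}$. If $0\neq d\in\m$, this is $\rho_d$, or its intersection with one or both axes. Otherwise it is $T\times0$, $0\times S$ or $0$.
\end{proof}

\begin{lemma}\label{segments}
Every marked module is elementarily equivalent to a direct sum of segments.
\end{lemma}
\begin{proof}
By (F2), we may assume that $N$ is indecomposable pure-injective. By \ref{diagonal}(i) and (F3), its pp-definable subgroups form a chain. Take $0\neq v\in N$, and put
\[J=\sum_{v\in aN}a^{-1}V,\quad J'=\m J+\sum_{v\in aN'}a^{-1}V,\quad I=\{a:av=0\},\quad I'=\{a:av\in S\}.\]
Then $U=J/I$, with the submodules $I'/I\subseteq J'/I$, is a segment. The element $1\in U$ lies in the same members of the two chains as $v$ does. Since pp-definable subgroups are totally ordered in both modules, $1$ and $v$ have the same pp-type. So the pure-injective hull of $U$ is $N\oplus N''$ for some $N''$, with $1=v\in N$.

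We show that the projection $U\to N$ is a pure embedding. Then $N''=0$ and $N\equiv U$. Let $u=u_1+u_2\in U$, with $u_1\in\psi(N)$ and $u_2\in N''$. If $u$ is a multiple of $1$ then $u=u_1$. Otherwise $ru=1$ for some $r\in V$, and so $ru_2=0$. Hence $u\in\psi(U)+\ker r$. These two subgroups are comparable and $ru\neq0$, so $u\in\psi(U)$.
\end{proof}

A cut is \textbf{standard} if it is $dV_\p$ or $d\p$, for some $0\neq d\in Q$ and some prime $\p$. We use the first form whenever possible, and call $\p$ the prime of the cut. A segment $J/I$ is standard if $I$ and $J$ are. A marked end is automatically standard, with prime $\m$.

Fix finitely many pp-pairs. By \ref{diagonal}(i), their values on a segment $J/I$ are determined by the order and the indices among finitely many cuts. These cuts are multiples of $J$ and $I$, and of the cuts given by the marks. If $X/Y$ is finite and non-zero, for cuts $Y\subseteq X$, then $X$ is principal and $Y$ is a multiple of $\m$.

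\begin{lemma}\label{standard}
Each segment has the same values on the given pairs as a standard segment with the same marks.
\end{lemma}
\begin{proof}
Let $X\in\{I,J\}$ be non-standard, and let $\p=\{r\in V:rX\neq X\}$. Then $X$ is a non-principal $V_\p$-module. Every other cut has infinite index relative to $X$. Also $V_\p/rV_\p$ is infinite for $r\in\p$, since otherwise $\p=\m$ would be principal and so would $X$.

Given finitely many cuts other than $X$, we can therefore choose $X_0=dV_\p\subseteq X$ which contains, with infinite index, all those lying below $X$. Then $X_0$ has the same order and indices relative to the given cuts as $X$ has. The indices among the multiples of $X_0$ are those among the multiples of $X$.

If $J$ is a multiple of $I$, replace both at once. Otherwise replace them one after the other, taking as the given cuts the relevant multiples of the other end.
\end{proof}

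Now let $V$ be a localisation of a recursive subring $E$ of $Q$, and let $U$ be a standard segment. By a \textbf{fact} we mean a condition $r\in\p$ or $r\notin\p$, where $r\in E$ and $\p$ is $\m$ or one of the two primes of $U$. We also allow the statements $\m=eV\neq0$ and $|k|=n$.

\begin{lemma}\label{facts}
The profile of $U$ can be computed from finitely many true facts. The result is valid for the segment given by the same expressions over any valuation ring between $E$ and $Q$, with any primes which satisfy those facts. Moreover, suppose that $U$ is unmarked, and regard it as a module over the localisation of $V$ at the larger of its two primes, so that this prime is $\m$.
\begin{enumerate}[(i)]
\item If $k$ is infinite, or if $\m$ is not principal and one prime of $U$ differs from $\m$, then only membership conditions are needed.
\item If $k$ is finite, $\m$ is not principal and both primes are $\m$, then only $|k|=n$ and membership conditions on $\m$ are needed. The result is then valid over any local domain between $E$ and $Q$ which satisfies them.
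\end{enumerate}
\end{lemma}
\begin{proof}
The reduction in \ref{diagonal} uses finitely many divisibilities, some of them proper. Each is witnessed by an equation in $E$ and membership conditions on $\m$. It remains to certify the order and the truncated indices of finitely many standard cuts.

Each statement $z\in dV_\p$, $z\notin dV_\p$, $z\in d\p$ or $z\notin d\p$ is witnessed by writing $z/d=r/s$ with suitable membership conditions on $r,s\in E$. Two standard cuts are equal just when they have the same prime and the same form, and their multipliers differ by a unit of $V_\p$. This is witnessed in the same way. If $\m=eV$, we use this fact to put the cuts given by marks into the first form.

An infinite index is witnessed by $\nu$ elements of the larger cut which are distinct modulo the smaller. A finite non-zero quotient is $dV/d\m$, or is $dV/de^jV$ with $\m=eV$. Its size follows from $|k|=n$ and, in the second case, from $\m=eV$. No such quotient occurs in case (i).

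In case (ii) all the cuts are of the form $dV$ or $d\m$, and finite non-zero quotients are $dV/d\m$. We can witness that the multipliers are totally ordered by divisibility. The corresponding modules then form a chain over any local domain satisfying the facts, and the same computation applies.
\end{proof}

\section{Modules over a node}\label{Snode}

\noindent
Let $R$ be tame, and let $\n$ be a crossing over $\m$, with $\Lambda=V_1\times_kV_2$. For $i=1,2$, choose finitely many non-zero elements of $\m_i$ with distinct values. We call this an \textbf{alphabet}. Two marked modules $N_1,N_2$ with common $T$ and $S$ then give a bunch. The letters from $T$ to $S$ are the relations $\rho_d$ of $N_2$, and the letters from $S$ to $T$ are the converses of the relations $\rho_d$ of $N_1$.

The relations coming from $N_i$ form \emph{side $i$} of the bunch. One side consists of a flag in $T$, a flag in $S$, and isomorphisms between some of their factors. So it is determined up to isomorphism by the dimensions of the spaces $G_s$, for the letters and stops $s$ on that side. The doubly marked segment $V_i/d\m_i$, with $d$ in the alphabet, contributes $1$ to the letter $d$ and nothing else. A segment with one mark contributes $1$ to a single stop.

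\begin{proposition}\label{separate}
Let $F$ be a pp-pair over $\Lambda$. For every large enough alphabet, $F$ is filtered, as a functor of the data of a gluing, by pp-pairs of $N_1$, pp-pairs of $N_2$ and pp-pairs of the bunch. The filtration is computed by finitely many applications of \ref{diagonal}.
\end{proposition}
\begin{proof}
We work with pp-formulae in the combined structure $(N_1,N_2,T,S)$. Call a pair \emph{small} if it is isomorphic to a subquotient of some $T^n\times S^l$. The two marked modules interact only through $T$ and $S$. So, by \ref{diagonal}(ii), every small pair is a pp-pair of the bunch for a large enough alphabet.

The gluing is filtered by $N_1'$, $N_2'/S$ and $T$. By symmetry it is enough to treat a pair $\psi\leq\phi\leq N_1$. We can write $\phi(v)$ as $\exists\tau\,(\alpha(v,\tau)\wedge\beta(\tau))$. Here $\tau$ is a tuple from $T$ and $S$, $\alpha$ is a formula of $N_1$, and $\beta$ is a formula of $N_2$. Put $\phi^0=\alpha(v,0)$ and $\phi^1=\exists\tau\,\alpha(v,\tau)$. These are formulae of $N_1$, and $\phi^0\leq\phi\leq\phi^1$. The relation $\alpha$ induces an isomorphism from $\phi^1/\phi^0$ to $\exists v\,\alpha(v,\tau)/\alpha(0,\tau)$, so $\phi^1/\phi^0$ is small. Define $\psi^0$ and $\psi^1$ in the same way, and consider
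\[\psi\ \leq\ \psi+(\phi^0\cap\psi^1)\ \leq\ \psi+\phi^0\ \leq\ \phi .\]
The first factor is a subquotient of $\psi^1/\psi^0$, and the last is a subquotient of $\phi^1/\phi^0$. So both are small. The middle factor is isomorphic to $\phi^0/(\phi^0\cap\psi^1)$, which is a pair of $N_1$.
\end{proof}

\begin{definition}\label{elementary}
An $R$-module is \textbf{elementary at $\n$} if it is one of the following.
\begin{enumerate}[(E1)]
\item An unmarked standard segment over $V_1$ or $V_2$.
\item A gluing whose bunch is one of the word bunches $X_j$ of \ref{realise}. The modules $N_i$ are direct sums of doubly marked segments $V_i/d\m_i$, with $d$ a letter, and of one singly marked standard segment for each stop of the word.
\item When $k$ is finite and $\sigma\n=\n$: the module of fixed points of a gluing as in (E2), in which the bunch is a $\sigma$-bunch and $N_2=\sigma N_1$.
\end{enumerate}
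\end{definition}

\noindent
A word has at most two stops. So (E1) and (E2) involve at most two primes other than $\m_1$ and $\m_2$. In (E3) the two stops are conjugate, so there is at most one such prime up to conjugation.

\begin{proposition}\label{reduce}
Let $R$ be countable. Every $R_\m$-module $M$ has the same profile as a finite direct sum of modules which are elementary at $\n$.
\end{proposition}
\begin{proof}
We may assume that $M$ is countable. Suppose first that the node is split or that $k$ is infinite. By (F4), we may assume that $M$ is a $\Lambda$-module. If $k$ is infinite, replace $M$ by $M^{(\aleph_0)}$ and take all multiplicities in the first step below to be infinite. By \ref{gluing}, $M$ is a gluing. Apply \ref{separate} to the given pairs. The profile of $M$ is then determined by profiles of $N_1$ and $N_2$ and by the vector of the bunch.

\emph{First step.} By \ref{segments}, replace each $N_i$ by an elementarily equivalent countable direct sum of segments. Sort these into finitely many classes, according to their profiles, their marks, and the letters and stops to which they contribute. By \ref{standard}, we may replace all the segments in a class by copies of one standard segment. The dimensions of the $G_s$ have not changed. So side $i$ of the new $N_i$ is isomorphic to side $i$ of the original bunch. Glue by means of these isomorphisms. The bunch is unchanged, and hence so is the profile of $M$.

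\emph{Second step.} Enlarge the alphabet so that each of the finitely many doubly marked segments in use is $V_i/d\m_i$ for a letter $d$. The stops of the enlarged bunch are now accounted for by the singly marked segments. By \ref{realise}(i), replace this bunch by a direct sum $\bigoplus X_j$ of word bunches, preserving its vector and the dimensions of all the $G_s$. Match the singly marked segments bijectively with the stops of the words, respecting the type of stop. Give each $X_j$ as many copies of $V_i/d\m_i$ as the dimension of $G_d(X_j)$. This can only change a multiplicity from one infinite cardinal to another.

Gluing now gives a module with the same profile as $M$. It is a direct sum of modules (E2), one for each $X_j$, and of the unmarked segments (E1). Pass to a finite subsum.

Finally, suppose that the node is inert and $k$ is finite. Since $|F(M\otimes\Lambda)|=|F(M)|^2$, we apply the same argument to $M\otimes\Lambda$, with $\nu^2$ in place of $\nu$. By \ref{gluing}, its bunch is a $\sigma$-bunch for any $\sigma$-stable alphabet. Close the lists of pairs under $\sigma$, make all choices on side $1$, and transport them to side $2$ by $\sigma$. Use the version of \ref{realise}(i) for $\sigma$-bunches. The resulting module has a semilinear involution which permutes its summands. The fixed points of a pair of interchanged summands form a copy of either one, which is of type (E1) or (E2). A stable summand gives a module of type (E3).
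\end{proof}

\section{The main theorem}

\begin{theorem}\label{main}
Let $R$ be a recursive integral domain whose residue fields of characteristic $2$ are perfect. Then $T_R$ is decidable if and only if $R$ is tame and the sets $\Ch(R)$, $\Res(R)$, $\Disc(R)$ and $\Nod(R)$ are r.e.
\end{theorem}
\begin{proof}
The forward direction is \ref{wild} and \ref{necessary}. For the converse, fix finitely many pp-pairs and $\nu$. We must enumerate the profiles of $R$-modules.

By (F2), \ref{segments}, \ref{standard} and \ref{reduce}, every profile is that of a finite direct sum of modules of two sorts. These are the unmarked standard segments over valuation rings $R_\p$, and the modules which are elementary at crossings. So it suffices to enumerate a set of profiles of $R$-modules which includes the profiles of both sorts.

A \emph{certificate} consists of a candidate for membership in one of the four sets, a finite description of a module in terms of ring elements, and a computation of its profile which uses only the conditions listed in the candidate. Certificates can be checked mechanically. We output the profile of each certificate whose candidate appears in the enumeration of the relevant set. We now specify the certificates, and check that each module above has one, and that each accepted certificate yields a module with the stated profile.

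\smallskip\noindent
\emph{Segments over valuation rings.} Let $U$ be an unmarked standard segment, with primes given by $\q\subseteq\p$ in $R$. It is a module over $V=R_\p$. We use the computation of \ref{facts}.

In case \ref{facts}(i), the facts form an element of $\Ch(R)$. If they are satisfied by any other pair of primes $\q'\subseteq\p'$, choose a valuation overring of $R$ whose maximal ideal lies over $\p'$ and which has a prime over $\q'$. The corresponding segment has the stated profile.

In case \ref{facts}(ii), the facts form an element of $\Res(R)$. If they are satisfied by a maximal ideal $\m'$, then the corresponding module over $R_{\m'}$ has the stated profile, whether or not $R_{\m'}$ is a valuation ring.

In the remaining case, $V$ has finite residue field and principal maximal ideal. The facts form an element of $\Disc(R)$, where we take the zero ideal as the second prime if $\q=\p$. Any valuation overring witnessing this element carries a segment with the stated profile.

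\smallskip\noindent
\emph{Elementary modules at a crossing.} For (E1), the facts given by \ref{facts} are a list of requests of types (a)--(d).

For (E2), the computation has three parts. First we find the filtrations in \ref{separate}, and the order of the letters. Next, \ref{realise}(ii) produces the vector of the bunch, in which we include the dimensions of all the $G_s$. Finally, \ref{facts} gives the profile of each of the finitely many segments used, and the letter or stop to which it contributes.

Divisibility in $V_i$ is witnessed by equations and by membership conditions on $\n$. A test for zero in $k$ is also such a condition. To pass from dimensions to cardinalities, we use the request $|k|=n$ if $k$ is finite. If $k$ is infinite, we exhibit $\nu$ elements which are distinct modulo $\n$. Altogether we have a list of requests with at most two of type (d), and so an element of $\Nod(R)$.

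Suppose that these requests are met at another crossing. By \ref{realise}(ii), there is a bunch with the stated vector over its residue field. Take the segments given by the same expressions, with multiplicities given by the dimensions of the $G_s$. Their two sides are isomorphic to the two sides of this bunch, so they can be glued along it. By \ref{separate} and \ref{facts}, the gluing has the stated profile.

For (E3), add the request $\sigma\n=\n$, use $\nu^2$ in place of $\nu$, and use the version of \ref{realise}(ii) for $\sigma$-bunches. Only side $1$ has to be described, so there is at most one request of type (d). At any crossing which meets the requests, we obtain a gluing with a semilinear involution. Its fixed points form an $R$-module with the stated profile.
\end{proof}

\section{Integrally closed domains and local domains}\label{Sapp}

\begin{cor}\label{intclosed}
An integrally closed domain with decidable theory of modules is a Pr\"ufer domain. Hence a recursive integrally closed domain $R$ has decidable theory of modules if and only if it is Pr\"ufer and the sets $\DPR(R)$, $\EPP(R)$ and $X(R)$ of \cite{Gre21} are recursive.
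\end{cor}
\begin{proof}
Suppose that $T_R$ is decidable and $R_\m$ is not a valuation domain. The first paragraph of the proof of \ref{wild} gives an element of $Q\setminus R_\m$ which is integral over $R_\m$. That paragraph makes no assumption on the residue field. The second statement now follows from the main theorem of \cite{Gre21}.
\end{proof}

\begin{cor}\label{local}
Let $R$ be a recursive local domain whose residue field is perfect or of characteristic different from $2$. Then $T_R$ is decidable if and only if $R$ is a valuation domain or a node and, for each branch $V$, the relation $a\in\rad bV$ is recursive.
\end{cor}
\begin{proof}
Let $R$ be tame. Each branch $V$ is a localisation of $R$, or of $R[t_1]$ for a fixed $t_1$. If $T_R$ is decidable, then the relation $a\notin\rad bV$ is r.e., because it is an instance of $\Ch(R)$ or $\Nod(R)$. In the second case, a membership condition singles out the crossing concerned. Taking $a=1$ shows that the units of $V$ are r.e. So $V$ is an r.e.\ subring of $Q$, and the relation $a\in\rad bV$ is r.e.\ as well.

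Conversely, the radical relation decides membership in the maximal ideal of $V$, and decides whether $V$ has a prime, or a chain of two primes, satisfying given membership conditions. Every chain of primes of $R$ lifts to a branch. For a node $R$, an element $u+vt_1$ with $u,v\in R$ lies outside $R$ just when $v$ is a unit, so we can enumerate the $f$ which have crossings. The remaining requests depend only on a finite amount of fixed information. This consists of the sizes of the residue fields, whether the node is split, and a generator for the maximal ideal of each branch in which it is principal. So all four sets are r.e.
\end{proof}

For example, let $K$ be a number field, and let $V$ be the localisation of $K[X^q:q\in\mathbb Q_{\geq0}]$ at the ideal generated by the positive powers of $X$. Let $\m$ be its maximal ideal, and put $R=\mathbb Q+\m$. If $[K:\mathbb Q]=2$ then $R$ is a non-noetherian node, and $T_R$ is decidable by \ref{local}. If $[K:\mathbb Q]\geq3$ then $T_R$ is undecidable by \ref{three}.

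Recall that $\DPR(R)$ is the set of $(a,b,c,d)\in R^4$ such that, for all primes $\p,\q$ with $\p+\q\neq R$, we have $a\in\p$, $b\notin\p$, $c\in\q$ or $d\notin\q$. Gregory \cite[Question 1]{Gre21} asks whether this set is recursive for every commutative ring with decidable theory of modules.

\begin{cor}
Let $R$ be as in \ref{main}. If $T_R$ is decidable then $\DPR(R)$ is recursive.
\end{cor}
\begin{proof}
By \cite[3.3]{Gre21}, $(a,b,c,d)\in\DPR(R)$ if and only if
\[1\in(\rad bR:a)+(\rad dR:c).\]
So $\DPR(R)$ is r.e. Since $R$ is tame, two primes with $\p+\q\neq R$ are either comparable, or lift to the two branches at some crossing. Hence the complement of $\DPR(R)$ can be enumerated from $\Ch(R)$ and $\Nod(R)$.
\end{proof}

\end{document}
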